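\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\def\proj{(\mathrm{proj})}
\def\bZ{\mathbb Z}\def\bP{\mathbb P}\def\bG{\mathbb G}
\def\G{\mathbf G}\def\U{\mathbf U}\def\bS{\mathbf S}\def\bH{\mathbf H}
\def\g{\mathfrak g}\def\fc{\mathfrak c}\def\fz{\mathfrak z}
\def\fn{\mathfrak n}\def\fs{\mathfrak s}
\def\cK{\mathcal K}\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cT{\mathcal T}

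\title[Endotrivial modules for finite group schemes]
{Endotrivial modules for finite group schemes and for Frobenius kernels
of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group scheme over an algebraically closed field of
characteristic $p$, whose identity component is not diagonalizable. We show
that the one-dimensional modules account for a subgroup of index at most two
in the prime-to-$p$ torsion of the group $T(G)$ of endotrivial modules. The
proof rests on the simple connectivity of the support variety of an
infinitesimal group scheme. We also compute $T(G)$ for all Frobenius kernels
of connected reductive groups, in every characteristic, and for all simple
restricted Lie algebras when $p\geq5$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $G$ a
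finite group scheme over $k$. The invertible objects of the stable category
of $G$-modules are called endotrivial, and their classes form an abelian
group $T(G)$. Dade \cite{D} computed this group for abelian $p$-groups, and
Carlson and Th\'evenaz \cite{CT1,CT2} for all $p$-groups. For other finite
groups the main difficulty lies in the torsion of order prime to $p$, which
may contain ``exotic'' modules of dimension greater than one. Carlson, Mazza
and Nakano found these modules for groups of Lie type in the defining
characteristic \cite{CMN1}, and for type $A$ in the other characteristics
\cite{CMN2}. Balmer \cite{Bal3} described them by weak homomorphisms, and
Grodal \cite{Gr} as characters of the fundamental group of an orbit category.

Less is known for group schemes. Carlson and Nakano \cite{CN1} treated
Frobenius kernels of proper parabolic subgroups and their unipotent radicals.
For the Frobenius kernels of a reductive group itself, they determined which
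simple, Weyl and tilting modules are endotrivial. Benson and Carlson
\cite{BC} treated $p$-nilpotent restricted Lie algebras for $p\geq5$. The
obstacle to going further is that a connected group scheme has in general no
Sylow subgroup, and hence no Green correspondence.

Our first theorem shows that exotic torsion of order prime to $p$ is
nevertheless essentially confined to finite groups. Its proof uses no
classification of simple groups or simple Lie algebras.

\begin{thm}\label{thm:main}
Let $G$ be a finite group scheme and $M$ an indecomposable endotrivial
$G$-module. Suppose that
\begin{itemize}
\item[(a)] the identity component $G^0$ is not diagonalizable,
\item[(b)] the class of $M$ in $T(G)$ has finite order prime to $p$, and
\item[(c)] $\dim M\equiv1\pmod p$.
\end{itemize}
Then $M$ has dimension one.
\end{thm}

An endotrivial module has dimension $\pm1$ modulo $p$, so (c) defines a
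subgroup of index at most two. Condition (c) follows from (b) if $p=2$, or if
$G$ has an elementary subgroup of rank two. It cannot be omitted for
$\bG_{a(1)}$. When (a) fails, the modules satisfying (b) are inflated from
the finite group $G(k)$ (Remark~\ref{rem:diag}). The geometric fact behind
the theorem is that the projective support variety of an infinitesimal group
scheme is simply connected (Corollary~\ref{cor:sc}). This strengthens the
connectedness given by Carlson's argument \cite{Ca}.

For the basic examples of Lie theory we determine the whole group, including
its $p$-torsion and generators of its free part. Write $X(G)$ for the group
of one-dimensional $G$-modules.

\begin{thm}\label{thm:red}
Let $\G$ be a connected reductive group with root system $\Phi\neq\emptyset$,
and let $\G_r$ be its $r$th Frobenius kernel. Suppose that
\begin{itemize}
\item[(a)] if $\Phi$ has type $A_1$, then $p^r=2$, and
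\item[(b)] if $\Phi$ has type $A_2$, then $p^r>2$.
\end{itemize}
Then
\[
T(\G_r)\cong\bZ\oplus X(\G_r),
\]
where the first summand is generated by $\Omega(k)$.
\end{thm}

\begin{thm}\label{thm:simple}
Let $p\geq5$ and let $\g$ be a finite-dimensional simple restricted Lie
algebra other than $\mathfrak{sl}_2$. Then $T(\g)\cong\bZ$, generated by
$\Omega(k)$.
\end{thm}

After the preliminaries of Section~\ref{sec:prelim}, we relate torsion
endotrivial modules to coverings of the support variety in
Section~\ref{sec:method}. These coverings are shown to be trivial in
Section~\ref{sec:null}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. Section~\ref{sec:tri} gives a gluing criterion for
graded modules, from which Theorem~\ref{thm:red} is deduced in
Section~\ref{sec:red}. Types $A_1$ and $A_2$ are completed in
Sections~\ref{sec:a1} and~\ref{sec:a2}, where each excluded case is found to
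need exactly one more generator. Theorem~\ref{thm:simple} is proved in
Section~\ref{sec:cartan}. We do not determine the $p$-torsion or the rank of
$T(G)$ for an arbitrary finite group scheme.

\section{Endotrivial Modules}\label{sec:prelim}

Subgroups are closed subgroup schemes, and modules are finite-dimensional
except in Section~\ref{sec:method}. We identify a finite-dimensional
restricted Lie algebra with its group scheme of height one. A $G$-module $M$
is \emph{endotrivial} if $M\otimes M^*\cong k\oplus\proj$. We call $M$
\emph{stably trivial} if $M\cong k\oplus\proj$, and \emph{stably
one-dimensional} if $M\cong\chi\oplus\proj$ with $\dim\chi=1$. A group scheme
is \emph{elementary of rank $d$} if it has order $p^d$ and is a product of
groups $\bG_{a(s)}$ and $\bZ/p\bZ$. Let $\Pi(G)=\Proj H^{\mathrm{ev}}(G,k)$,
and let $\supp M\subseteq\Pi(G)$ be the support of $M$.

We use the following known results.

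\begin{thm}\label{thm:known}
Let $G$ be a finite group scheme.
\begin{itemize}
\item[(a)] {\rm(\cite{D}, with \cite[Theorem 5.6]{CFP})} If $G$ is elementary
of rank $d\geq1$, then $\Omega(k)$ generates $T(G)$. Its order is infinite if
$d\geq2$. If $d=1$, its order is $2$ for odd $p$ and $1$ for $p=2$.
\item[(b)] {\rm\cite{CN2}} In each dimension there are only finitely many
isomorphism classes of endotrivial $G$-modules.
\item[(c)] {\rm\cite{FS}} The algebra $H^{\mathrm{ev}}(G,k)$ is finitely
generated, and $H^*(G,M)$ is a finitely generated module over it.
\item[(d)] {\rm\cite{SFB,FP}} Every closed point of $\Pi(G)$ comes from an
elementary subgroup $\bG_{a(s)}\times(\bZ/p\bZ)^t$, with $s,t\geq0$. A module
that is projective over all such subgroups is projective.
\item[(e)] {\rm\cite{FP,BIKP}} We have
$\supp(M\otimes N)=\supp M\cap\supp N$. Moreover, $M$ is in the thick tensor
ideal generated by $N$ if and only if $\supp M\subseteq\supp N$.
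\end{itemize}
\end{thm}

By (a), a module satisfying conditions (b) and (c) of Theorem~\ref{thm:main}
is stably trivial over every nontrivial elementary subgroup.

\begin{thm}[{Balmer and Favi \cite{BF}}]\label{thm:mv}
Let $\cA_1,\cA_2$ be thick subcategories of an idempotent complete
triangulated category $\cK$, with $\Hom(\cA_1,\cA_2)=0=\Hom(\cA_2,\cA_1)$.
Put $\cK_i=\cK/\cA_i$ and $\cK_{12}=\cK/(\cA_1\oplus\cA_2)$. For all objects
$M,N$ there is a long exact sequence
\begin{multline*}
\cdots\to\Hom_\cK(M,N)\to\Hom_{\cK_1}(M,N)\oplus\Hom_{\cK_2}(M,N)\\
\to\Hom_{\cK_{12}}(M,N)\to\Hom_\cK(M,N[1])\to\cdots.
\end{multline*}
\end{thm}

An action of a torus $\bS$ on $G$ is a grading of the Hopf algebra $kG$ by
the character group of $\bS$. Recall from \cite{GG} that forgetting the
grading preserves indecomposability, and preserves and reflects projectivity.
A grading on an indecomposable module is unique up to isomorphism and shift.
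Statements like the next one appear in \cite{CN2}.

\begin{lemma}\label{lem:graded}
Let $M$ be an indecomposable endotrivial $G$-module. A smooth connected group
acting on $G$ fixes the isomorphism class of $M$. If that group is a torus
$\bS$, then $M$ has a compatible grading.
\end{lemma}

\begin{proof}
The stabilizer of the class is a constructible, hence closed, subgroup. It
has finite index by Theorem~\ref{thm:known}(b), so it is the whole group.
For a torus, consider the group scheme of pairs $(t,g)\in\bS\times\GL(M)$
with $g(am)=t(a)g(m)$ for $a\in kG$ and $m\in M$. It is an extension of $\bS$
by $\operatorname{Aut}_G(M)$, which is the product of $\bG_m$ and a smooth
connected unipotent group. Thus it is smooth, connected and solvable. A
maximal torus in it is an extension of $\bS$ by $\bG_m$, and a splitting of
this extension is a grading.
\end{proof}

The submodule $\Lambda M$ below is a standard tool in the theory for
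$p$-groups (see \cite{CT2}).

\begin{lemma}\label{lem:normal}
Let $N\neq1$ be a normal unipotent subgroup of $G$, let $\Lambda$ span the
socle of $kN$, and let $M$ be a $G$-module that is stably trivial over $N$.
If the $G/N$-module $\Lambda M$ is projective, then $M$ is stably
one-dimensional. This is the case if $M$ is stably trivial over the preimage
of every elementary subgroup of $G/N$.
\end{lemma}

\begin{proof}
The quotient $\chi=M^N/\Lambda M$ has dimension one. It lifts to a submodule
of $M^N$ because $\Lambda M$ is injective over $G/N$. Then $M/\chi$ is free
over $N$, and $(M/\chi)^N\cong\Lambda M$. For every simple $G$-module $V$ we
get $\Ext^1_G(V,M/\chi)\cong\Ext^1_{G/N}(V,\Lambda M)=0$, so $M/\chi$ is
projective. Finally, if $M$ is stably trivial over $H\supseteq N$, then
$\Lambda M$ is projective over $H/N$. The last assertion now follows from
Theorem~\ref{thm:known}(d).
\end{proof}

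\section{The Main Method}\label{sec:method}

In this section $M$ satisfies conditions (b) and (c) of
Theorem~\ref{thm:main}. Fix a stable isomorphism $f\colon k\to M^{\otimes n}$
with $p\nmid n$. We look for an $n$th root of $f$ by descent. This use of
descent follows Balmer \cite{Bal3} and Mathew \cite{Ma}. We work in the
symmetric monoidal stable module $\infty$-category of all $G$-modules, in
which every commutative $G$-algebra defines a commutative algebra object.

For a commutative algebra object $R$, let $\cT(R)$ be the homotopy fibre,
over the image of $f$, of the $n$th power map
\[
\operatorname{Map}(k,R\otimes M)\longrightarrow
\operatorname{Map}(k,R\otimes M^{\otimes n}).
\]
A point of $\cT(R)$ gives a map $R\to R\otimes M$ whose $n$th tensor power
over $R$ is invertible. Such a map is an isomorphism. In particular, $M$ is
stably trivial if $\cT(k)\neq\emptyset$. Let $\mu_n\subseteq k^\times$ be the
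group of $n$th roots of unity.

\begin{lemma}\label{lem:torsor}
Let $R$ be a finite-dimensional commutative $G$-algebra, not projective as a
module, whose local factors are permuted transitively by $G(k)$. Suppose
there is a map of $G$-algebras $k[G/H]\to R$, where $M$ is stably trivial
over $H$. Then $\cT(R)$ is a discrete $\mu_n$-torsor.
\end{lemma}

\begin{proof}
Frobenius reciprocity and base change give an isomorphism $R\cong R\otimes M$
of $R$-modules in the stable category. So $\cT(R)$ is a fibre of the $n$th
power map on the space of units of $R$. On higher homotopy groups this map is
multiplication by $n$, which is bijective. The ring $\widehat H^0(G,R)$ is a
nonzero quotient of the finite-dimensional local algebra $R^G$. Hence the
$n$th power map on its units is surjective with kernel $\mu_n$.
\end{proof}

For a finite-dimensional commutative $G$-algebra $A$, put
$\widehat A=\Tot A^{\otimes\bullet+1}$. Since $M$ is dualizable, $\cT$
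preserves limits, and so
\begin{equation}\label{eq:tot}
\cT(\widehat A)=\Tot\cT(A^{\otimes\bullet+1}).
\end{equation}
The finite-dimensional modules $K$ for which $K\to K\otimes\widehat A$ is
invertible form a thick tensor ideal. It contains $A$, because tensoring with
$A$ splits the cosimplicial object. By Theorem~\ref{thm:known}(e),
\begin{equation}\label{eq:conv}
K\cong K\otimes\widehat A\qquad\text{whenever }\supp K\subseteq\supp A.
\end{equation}
Note also that $\supp k[G/H]$ contains the image of $\Pi(H)$, since $k$ is a
summand of $k[G/H]$ over $H$.

For an open set $V\subseteq\Pi(G)$, let $\cK(V)$ be the idempotent completion
of the quotient of the finite-dimensional stable category by the modules
supported outside $V$. Let $\cL(N)$ be the coherent sheaf on $\Pi(G)$
attached to $H^{\mathrm{ev}}(G,N)$. On a basic affine open set
$V_\zeta=\{\zeta\neq0\}$, its sections are the morphisms $k\to N$ in
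$\cK(V_\zeta)$ (see \cite{Bal2}).

\begin{prop}\label{prop:local}
If $G$ is infinitesimal, then every closed point $y\in\Pi(G)$ has a
neighbourhood $V$ such that $M\cong k$ in $\cK(V)$.
\end{prop}

\begin{proof}
The point $y$ comes from a subgroup $H\cong\bG_{a(s)}$, and $M$ is stably
trivial over $H$. Let $A=k[G/H]$. As $G$ is infinitesimal, all tensor powers
of $A$ are local algebras. By Lemma~\ref{lem:torsor}, every map in the
cosimplicial space $\cT(A^{\otimes\bullet+1})$ is a map of $\mu_n$-torsors,
and hence a bijection. Thus $\cT(\widehat A)\neq\emptyset$ by \eqref{eq:tot}.

Choose $V_\zeta\ni y$ and generators $a_1,\dots,a_m$ of the maximal ideal of
$y$ in $\mathcal O(V_\zeta)$. Let $N^\wedge$ be the homotopy limit over $j$
of the Koszul objects $N[\zeta^{-1}]/(a_1^j,\dots,a_m^j)$. This completion is
the Bousfield localization with respect to a module with support $\{y\}$, so
it preserves commutative algebras. By \eqref{eq:conv},
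$k^\wedge\to(\widehat A)^\wedge$ is invertible. Therefore
$\cT(k^\wedge)\neq\emptyset$.

For finite-dimensional $N$, each homogeneous component of
$H^*(G,N)[\zeta^{-1}]$ is finitely generated over the noetherian ring
$\mathcal O(V_\zeta)$. Consequently $\Hom(k,k^\wedge\otimes N)$ is the
ordinary completion of the stalk $\cL(N)_y$. So the completion of $\cL(M)_y$
has an element whose $n$th power is $f$. Approximate it modulo the maximal
ideal by $s\in\cL(M)_y$. Then $s^{\otimes n}$ is a unit multiple of $f$, and
$s$ is an isomorphism near $y$.
\end{proof}

We call a scheme \emph{simply connected} if it is nonempty, connected, and
all its finite \'etale covers are trivial. The gluing step in the next proof
is due to Balmer \cite{Bal1}; see also \cite{BBC}.

\begin{thm}\label{thm:method}
If $G$ is infinitesimal and $\Pi(G)$ is simply connected, then $M$ is stably
trivial.
\end{thm}

\begin{proof}
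By Proposition~\ref{prop:local}, $\cL(M)$ is a line bundle whose $n$th power
is trivial. The Kummer sequence shows that $\cL(M)$ is trivial. So there are
basic open sets $V_1,\dots,V_m$ covering $\Pi(G)$, and isomorphisms
$s_i\colon k\to M$ in $\cK(V_i)$ that agree on pairwise intersections.

Suppose that on $W=V_1\cup\dots\cup V_j$ there is an isomorphism
$s\colon k\to M^{\otimes q}$ restricting to the $s_i^{\otimes q}$, for some
power $q$ of $p$. On $W\cap V_{j+1}$ we have $s=u\,s_{j+1}^{\otimes q}$,
where $u\in\End(k)$ restricts to $1$ on each $V_i\cap V_{j+1}$. Thus, for
each $i\leq j$, the map $u-1$ factors through an object whose support misses
$V_i$. The tensor product of these objects is zero, so $(u-1)^j=0$. After
replacing $q$ by a larger power of $p$ we may assume that $u=1$. Then $s$
extends to $W\cup V_{j+1}$ by Theorem~\ref{thm:mv}. By induction the order of
$M$ is a power of $p$. It also divides $n$.
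\end{proof}

\section{Restricted Nullcones}\label{sec:null}

In this section varieties may be reducible, and fibres are taken over closed
points. We begin with some standard facts.

\begin{lemma}\label{lem:top}
Let $\pi\colon Z\to Y$ be a surjective morphism of projective varieties with
connected fibres.
\begin{itemize}
\item[(a)] If $Z$ is simply connected, then so is $Y$.
\item[(b)] If $Y$ and the fibres of $\pi$ are simply connected, then so is
$Z$.
\end{itemize}
Moreover, a projective cone is simply connected, and so is every hypersurface
in $\bP^m$ for $m\geq3$.
\end{lemma}

\begin{proof}
A connected cover of $Y$ pulls back to a connected cover of $Z$, which gives
(a). By proper base change, a cover of $Z$ that is trivial on all fibres is
pulled back from $Y$, which gives (b).

Let $W$ be a cover of a cone $C\neq\{v\}$ with vertex $v$. The blow-up
$\widetilde C$ of $v$ is a $\bP^1$-bundle with a section contracted to $v$.
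The pullback of $W$ comes from the base of this bundle and is constant along
the section, so it is $W_v\times\widetilde C$. Its sheets have disjoint
closed images in $W$, and so $W$ is trivial. The assertion on hypersurfaces
is Grothendieck's Lefschetz theorem \cite[Exp.~XII]{SGA2}, which allows them
to be singular.
\end{proof}

For a restricted Lie algebra $\g$, put
\[
Y(\g)=\{[x]\in\bP(\g)\mid x^{[p]}=0\}.
\]
This variety is empty exactly when $\g$ is a torus. An infinitesimal group
scheme is diagonalizable exactly when its Lie algebra is a torus
\cite[IV, \S3]{DG}. The centralizer $\fc(w)$ of an element $w$ is a
restricted subalgebra. Define
\[
Z=\{([w],[x])\in\bP(\g)\times Y(\g)\mid [w,x]=0\},
\]
and let $D\subseteq\bP(\g)$ be the image of $Z$. Thus $D$ is closed, and it
consists of the points $[w]$ for which $\fc(w)$ is not a torus. The next
lemma is close to results of Premet on regular elements \cite{Pr}.

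\begin{lemma}\label{lem:D}
Suppose that $\g\neq0$ has trivial center. Then $D$ is either $\bP(\g)$ or a
hypersurface, and $D$ is simply connected.
\end{lemma}

\begin{proof}
We may assume that some centralizer is a torus, of dimension $d$ say. Then
$d<m=\dim\g$. A torus is generated by one element as a restricted Lie
algebra. Hence, for $w$ in a dense open subset of $\g$, the elements
$w,w^{[p]},\dots,w^{[p]^{d-1}}$ are linearly independent. They lie in
$\fc(w)$, so by semicontinuity $\dim\fc(w)\geq d$ for all $w$. It follows
that every toral centralizer has dimension $d$.

Let $\psi(w)$ be the coefficient of $t^d$ in $\det(t-\ad w)$, a form of
degree $m-d$. If $\fc(w)$ is a torus, then $\ad w$ is diagonalizable and so
$\psi(w)\neq0$. Thus $D$ contains the hypersurface $\psi=0$. Over its
complement the centralizers form a vector bundle of rank $d$. They are
abelian on a dense open set, and hence everywhere. So the $p$-map is a
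$p$-linear endomorphism of this bundle, and here $D$ is the zero set of its
determinant. Therefore $D$ is a hypersurface.

If $m\geq4$ we apply Lemma~\ref{lem:top}. The case $m=3$, $d=2$ does not
occur, because the kernel of the only root would be central. So let $m\leq3$
and $d=1$. If $\psi(w)\neq0$, then $\fc(w)=kw$ and $\ad w$ is not nilpotent,
so $\fc(w)$ is a torus. Hence $D=\{\psi=0\}$ is a point or a possibly
degenerate conic, and is simply connected.
\end{proof}

\begin{thm}\label{thm:sc}
If $\g$ is not a torus, then $Y(\g)$ is simply connected. Moreover, every
finite $p$-group of automorphisms of $\g$ fixes a nonzero $x$ with
$x^{[p]}=0$.
\end{thm}

\begin{proof}
We use induction on $\dim\g$. For the second assertion it suffices to find a
fixed point in $Y(\g)$ for one automorphism $\sigma$ of order $p$. Indeed,
$\g^\sigma$ is then not a torus, and one can continue along a central series.
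Let $\fz$ be the center of $\g$.

Suppose that the subspace $\{z\in\fz\mid z^{[p]}=0\}$ is nonzero. Then it
contains a vector $z\neq0$ fixed by $\sigma$, and $Y(\g)$ is a cone with
vertex $[z]$.

Suppose next that $\fz$ is a nonzero torus. The $p$-map is bijective on
$\fz$. So if $x^{[p]}\in\fz$, there is exactly one $z\in\fz$ with
$(x+z)^{[p]}=0$. Hence $Y(\g)\to Y(\g/\fz)$ is a bijective morphism, and both
assertions follow by induction.

Finally let $\fz=0$. The fibre of $Z\to D$ over $[w]$ is $Y(\fc(w))$, which
is simply connected by induction. By Lemmas~\ref{lem:D} and~\ref{lem:top}(b),
$Z$ is simply connected. The fibre of $Z\to Y(\g)$ over $[x]$ is the
projective space $\bP(\fc(x))$. So $Y(\g)$ is simply connected by
Lemma~\ref{lem:top}(a).

If $\bP(\g^\sigma)$ meets $D$ in a point $[w]$, induction applied to $\fc(w)$
gives a fixed point. Otherwise $\g^\sigma$ is a line $kw$ by
Lemma~\ref{lem:D}, and $\ad w$ is diagonalizable. It commutes with $\sigma$,
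which has a single Jordan block, so it is a scalar. As it kills $w$, it is
zero. This contradicts $\fz=0$.
\end{proof}

\begin{cor}\label{cor:sc}
If $G$ is infinitesimal and not diagonalizable, then $\Pi(G)$ is simply
connected.
\end{cor}

\begin{proof}
Let $G\subseteq\GL_m$ have height $r$ and Lie algebra $\g$. We use the
results of \cite{SFB}. Homomorphisms $\bG_{a(r)}\to\GL_m$ have the form
$u\mapsto\prod_i\exp(u^{p^i}B_i)$, for unique commuting matrices
$B_0,\dots,B_{r-1}$ with $B_i^p=0$. Those with image in $G$ define a
subvariety $Y'$ of the weighted projective space in which $B_i$ has weight
$p^i$. There is a finite bijective morphism $Y'\to\Pi(G)$.

Let $Z'\subseteq Y'\times Y(\g)$ be defined by $[B_i,x]=0$ for all $i$. Its
fibre over $[x]$ contains $[0,\dots,0,x]$, and the corresponding set of
tuples is stable under $B_{r-1}\mapsto B_{r-1}+tx$. Raising the entries of
$B_i$ to the power $p^{r-1-i}$ therefore maps this fibre bijectively onto an
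ordinary projective cone. So $Z'$ is simply connected.

The fibre of $Z'$ over a point of $Y'$ is $Y(\fc)$, where $\fc$ is the common
centralizer of the $B_i$ in $\g$. The first nonzero $B_i$ lies in $\g$, and
hence in $\fc$. Thus the fibre is nonempty and connected, and
Lemma~\ref{lem:top}(a) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $N=G^0$, so that $G=N\rtimes G(k)$, and let $P$ be a Sylow $p$-subgroup
of $G(k)$. By Theorem~\ref{thm:method} and Corollary~\ref{cor:sc}, $M$ is
stably trivial over $N$.

Let $E\neq1$ be an elementary abelian subgroup of $P$, and let $N^E$ be its
centralizer in $N$. Apply Lemma~\ref{lem:normal} to the normal subgroup $E$
of $H_E=N^E\times E$. The preimages occurring there are elementary, so $M$ is
stably one-dimensional over $H_E$. As $X(H_E)$ is a $p$-group, $M$ is stably
trivial over $H_E$. Put $H_1=N$.

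We now work over the group $NP$. Define
\[
A=\prod_Ek[NP/H_E],\qquad B=k[NP/N],
\]
where $E$ runs over all elementary abelian subgroups of $P$, including the
trivial one. By Theorem~\ref{thm:known}(d), $A$ has full support. Hence
$\cT(k)=\Tot\cT(A^{\otimes\bullet+1})$ by \eqref{eq:tot} and \eqref{eq:conv}.

Write $A^{\otimes a}$ as a product of algebras $R$ whose local factors are
permuted transitively by $P$. The subgroup $N^P$ fixes every $k$-point of
$NP/H_E$. So each local factor of $R$ has $k$ as a summand over $N^P$. By
Theorem~\ref{thm:sc}, $N^P$ is not diagonalizable, and therefore no local
factor of $R$ is projective over $N$.

Lemma~\ref{lem:torsor} now shows that $\cT(R)$ is a $\mu_n$-torsor. The group
$P$ acts on $B$ by $NP$-algebra automorphisms, and
$\widehat H^0(NP,R\otimes B)=\widehat H^0(N,R)$ is a product of nonzero local
algebras permuted transitively by $P$. It follows that $\cT(R\otimes B)$ is
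discrete, and that any two of its $P$-fixed points differ by a scalar in
$\mu_n$. Hence $\cT(R)\to\cT(R\otimes B)^P$ is bijective. Taking products, we
obtain an isomorphism of cosimplicial sets
\[
\cT(A^{\otimes\bullet+1})\cong\cT(A^{\otimes\bullet+1}\otimes B)^P.
\]
The $p$-group $P$ acts on the $\mu_n$-torsor $\cT(B)$ through a homomorphism
to $\mu_n$, and so it acts trivially. Any point of $\cT(B)$ thus gives a
compatible family of points on the right. Therefore $\cT(k)\neq\emptyset$,
and $M$ is stably trivial over $NP$.

The index of $NP$ in $G$ is prime to $p$, so $M$ is a summand of
$M\otimes k[G/NP]\cong k[G/NP]\oplus\proj$. Since $M$ is indecomposable and
not projective, it is a summand of $k[G/NP]$. Thus $N$ acts trivially on $M$.
But $M$ is stably trivial over $N$, and $k$ is not projective over $N$. Hence
$\dim M=1$. \qed

\begin{rem}\label{rem:diag}
Suppose instead that $G^0$ is diagonalizable, that $G(k)$ has a subgroup $C$
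of order $p$, and that the indecomposable module $M$ has order $n$ prime to
$p$. The nonprojective summand of $M$ over $G^0C$ has a single $G^0$-weight
$\lambda$, because free $C$-orbits of weights give projective modules. Then
$\lambda^n=1$, and so $\lambda=1$. All $G^0$-weights of $M$ are conjugate
under $G(k)$, so $M$ is inflated from $G(k)$.
\end{rem}

\section{Triangular Decompositions}\label{sec:tri}

In this section $G$ is an infinitesimal group scheme with an action of
$\bG_m$, and modules and maps are $\bZ$-graded. We assume that $G$ has graded
subgroups $U^-,L,U^+$ with the following properties. The subgroup $L$
normalizes $U^\pm$, and multiplication $kU^-\otimes kL\otimes kU^+\to kG$ is
bijective. The algebra $kL$ lies in degree zero, and the augmentation ideals
of $kU^+$ and $kU^-$ lie in positive and negative degrees respectively. Put
$P^\pm=LU^\pm$.

\begin{thm}\label{thm:glue}
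Assume that $U^+$ and $U^-$ are nontrivial. Let $M$ be a $G$-module with
$M_{\downarrow P^\pm}\cong\chi^\pm\oplus\proj$, where $\chi^+$ and $\chi^-$
have dimension one and are isomorphic as graded $L$-modules. Then $M$ is
stably one-dimensional.
\end{thm}

Here $M$ is not assumed to be endotrivial. The proof combines
Theorem~\ref{thm:mv} with truncations of the kind familiar from highest
weight theory (see \cite{HN}). Two observations are used.

First, let $W$ be a $P^-$-submodule of a $G$-module. Then the largest
$P^+$-submodule $W^\circ$ contained in $W$ is a $G$-submodule, since
$kG=kP^-\cdot kP^+$.

Second, an indecomposable projective $P^+$-module has simple socle, which
must lie in its top degree. So a projective $P^+$-module decomposes as
$F=\bigoplus_jF(j)$, where $F(j)$ lies in degrees at most $j$ and has its
socle in degree $j$.

Let $\cA^\pm$ be the class of $G$-modules that are projective over $P^\pm$.

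\begin{lemma}\label{lem:orth}
Every module in $\cA^+$ has a filtration by modules coinduced from $P^-$. If
$F\in\cA^+$ and $F'\in\cA^-$, then there are no nonzero stable maps between
$F$ and $F'$ in either direction. In particular, modules in $\cA^+\cap\cA^-$
are projective.
\end{lemma}

\begin{proof}
Let $m$ be the top degree of $F$. The $P^-$-map $F\to F/F_{<m}=F_m$ induces a
map $F\to\Hom_{kP^-}(kG,F_m)$, whose kernel is
$(F_{<m})^\circ=\bigoplus_{j<m}F(j)$. Over $P^+$, its image is injective and
is therefore a summand of the target. The $U^+$-invariants of the target form
its component of degree $m$, which lies in the image. So the map is
surjective, and the filtration follows by induction.

By the tensor identity, $F\otimes F'$ is projective. The remaining assertions
follow because $\cA^+$ and $\cA^-$ are closed under duality.
\end{proof}

\begin{lemma}\label{lem:trunc}
Suppose that $M_{\downarrow P^+}=\chi\oplus F$, with $F$ projective and
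$\chi$ one-dimensional in degree $0$. Then there are $G$-submodules
$M''\subseteq M'\subseteq M$ such that $M''$ and $M/M'$ are in $\cA^+$, the
module $M''$ lies in negative degrees, and $M'/M''$ restricts to $\chi$.
\end{lemma}

\begin{proof}
Take $M''=(M_{<0})^\circ$ and $M'=(\chi\oplus M_{<0})^\circ$. Every nonzero
$P^+$-submodule of $\bigoplus_{j\geq0}F(j)$ meets the socle, and so has a
nonzero component of degree at least $0$. Hence $M''=\bigoplus_{j<0}F(j)$ and
$M'=\chi\oplus M''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
By Lemma~\ref{lem:trunc}, $\chi^+$ extends to a $G$-module. This module
restricts to $\chi^-$, as $U^-$ acts trivially on it. After tensoring with
its dual we may assume that $\chi^\pm=k$ in degree $0$.

Let $\cK$ be the stable category of graded $G$-modules. By
Lemma~\ref{lem:orth}, Theorem~\ref{thm:mv} applies with $\cA_1=\cA^+$ and
$\cA_2=\cA^-$. Lemma~\ref{lem:trunc} and its analogue for $P^-$ give
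isomorphisms $s_i\colon k\to M$ in $\cK_i$ for $i=1,2$.

We claim that $\End_{\cK_1}(k)$ consists of scalars. An element has the form
$ba^{-1}$, for maps $a,b\colon N\to k$ such that the cone of $a$ is in
$\cA^+$. Then $N$ is stably trivial over $P^+$, and we may replace it by the
submodule $N'$ of Lemma~\ref{lem:trunc}. Now $N'_0$ has dimension one, and
$a$ is nonzero on $N'$ because $k\notin\cA^+$. So $b$ is a multiple of $a$,
as claimed. The same holds for $\cK_2$.

A graded self-extension of $k$ lies in degree $0$, so $U^-$ acts trivially on
it. Thus it splits if it splits over $P^+$. Restriction to $P^+$ factors
through $\cK_1$, and so $\Hom_\cK(k,k[1])\to\Hom_{\cK_1}(k,k[1])$ is
injective. The exact sequence for the pair $(k,k)$ now shows that
$\End_{\cK_{12}}(k)$ is spanned by the identity.

We can therefore rescale $s_2$ so that $s_1=s_2$ in $\cK_{12}$. By the exact
sequence for $(k,M)$, there is a map $s\colon k\to M$ in $\cK$ inducing both.
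Its cone lies in $\cA^+\cap\cA^-$, so $s$ is an isomorphism.
\end{proof}

\section{Endotrivial Modules for Reductive Groups}\label{sec:red}

Let $\G$ be connected reductive, with maximal torus $\bS$ and root subgroups
$\U_\alpha$. Fix a positive system $\Phi^+$ and let $\U$ be the corresponding
maximal unipotent subgroup.

An indecomposable endotrivial $\G_r$-module $M$ extends to $\G_r\rtimes\bS$
by Lemma~\ref{lem:graded}. The kernel of $\G_r\rtimes\bS\to\G_r\bS$ is a
central copy of $\bS_r$, which acts on $M$ by a character. After a shift of
the grading, $M$ is therefore a $\G_r\bS$-module. If a graded module is
stably trivial over $(\U_\alpha)_r$, we write $\lambda_\alpha$ for the weight
of its trivial summand.

\begin{prop}\label{prop:roots}
Let $M$ be a $\G_r\bS$-module.
\begin{itemize}
\item[(a)] If $\lambda_\alpha$ is defined and constant for $\alpha\in\Phi^+$,
then $M$ is stably trivial over $\U_r$.
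\item[(b)] If $\lambda_\alpha$ is defined and constant for $\alpha\in\Phi$,
then $M$ is stably one-dimensional over $\G_r$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Psi\neq\emptyset$ be an intersection of $\Phi^+$ with open half-spaces,
and let $\U_\Psi=\prod_{\alpha\in\Psi}\U_\alpha$. We show by induction on
$|\Psi|$ that $M$ is stably trivial over $(\U_\Psi)_r$. If $|\Psi|\geq2$,
there is a cocharacter of $\bS$ that vanishes on no root and takes both signs
on $\Psi$. It gives a triangular decomposition of $(\U_\Psi)_r$ with $L=1$.
The two trivial summands provided by induction have the same weight, so
Theorem~\ref{thm:glue} applies. This proves (a). For (b), apply (a) to
$\Phi^+$ and $-\Phi^+$, and then use Theorem~\ref{thm:glue} with $L=\bS_r$.
\end{proof}

\begin{cor}\label{cor:kernel}
If $\Phi$ has rank at least $2$, then the kernel of $T(\G_r)\to T(\U_r)$ is
$X(\G_r)$.
\end{cor}

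\begin{proof}
Let $M$ be indecomposable and in the kernel. By Lemma~\ref{lem:graded} it is
stably trivial over every conjugate of $\U_r$. Two roots that are not
opposite lie in a common positive system, and so have the same
$\lambda_\alpha$. Opposite roots can be compared through a third root. Now
apply Proposition~\ref{prop:roots}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Type $A_1$ is covered by Theorem~\ref{thm:a1} below, so let $\Phi$ have rank
at least $2$. Let $M$ be indecomposable and endotrivial, and let $\theta$ be
the highest root of a component of $\Phi$. For
$\alpha\in\Phi^+\setminus\{\theta\}$, the group
$E_\alpha=(\U_\alpha\times\U_\theta)_r$ is elementary of rank $2r$. Hence
\[
M_{\downarrow E_\alpha}\cong\Omega^{m(\alpha)}(k)\oplus\proj
\]
for a unique integer $m(\alpha)$. If $\U_\alpha$ and $\U_\beta$ commute, then
$E_\alpha E_\beta$ is elementary, and so $m(\alpha)=m(\beta)$. We claim that
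$m$ is constant.

\smallskip\noindent\emph{Case} (i): $r\geq2$. Each $m(\alpha)$ is determined
by the restriction to $(\U_\theta)_r$, which has rank $r$.

\smallskip\noindent\emph{Case} (ii): $\Phi$ is reducible. The root subgroup
for the highest root of another component is central in $\U$.

\smallskip\noindent\emph{Case} (iii): $\Phi$ is irreducible and not of type
$A_2$. Choose a simple root $\beta$ not orthogonal to $\theta$, so that
$\gamma=\theta-\beta$ is a root. For positive $\alpha\neq\beta$, the sum
$\alpha+\gamma$ differs from $\theta$ and has at least the same height, so it
is not a root. Thus $m(\alpha)=m(\gamma)$ for $\alpha\neq\beta,\theta$. The
extended Dynkin diagram shows that there is a simple root adjacent to $\beta$
and orthogonal to $\theta$. Its reflection fixes $\theta$ and moves $\beta$
to another positive root. By Lemma~\ref{lem:graded}, $m(\beta)=m(\gamma)$ as
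well.

\smallskip\noindent\emph{Case} (iv): $\Phi$ has type $A_2$, $r=1$ and $p$ is
odd. Then $\Lie\U$ is a Heisenberg algebra with zero $p$-map. The group
$\GL_2$ acts on it, transitively on the planes containing the center. Apply
Lemma~\ref{lem:graded} to the nonprojective summand of $M_{\downarrow\U_1}$.

\smallskip
This proves the claim. Replacing $M$ by $\Omega^{-m}(M)$, we may assume that
it is stably trivial over every $E_\alpha$. Then
$\lambda_\alpha=\lambda_\theta$ for all positive $\alpha$.
Proposition~\ref{prop:roots}(a) and Corollary~\ref{cor:kernel} show that
$\dim M=1$. Finally, $\Omega(k)$ has infinite order on $E_\alpha$, while
$X(\G_r)$ is finite. So the sum is direct.
\end{proof}

The result on the kernel of restriction does not require reductivity.

\begin{cor}\label{cor:all}
Let $\bH$ be a smooth connected affine group that is neither a torus nor
reductive of type $A_1$, and let $\U$ be a maximal connected unipotent
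subgroup. Then the kernel of $T(\bH_r)\to T(\U_r)$ is $X(\bH_r)$. If
$p\geq5$, then $T(\Lie\bH)$ is generated by $\Omega(k)$ and the
one-dimensional modules.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:kernel} we may assume that $N=R_u(\bH)_r$ is
nontrivial. Let $M$ be indecomposable and in the kernel. By
Lemma~\ref{lem:graded}, the module $\Lambda M$ of Lemma~\ref{lem:normal} is a
graded module for $(\bH/R_u(\bH))_r$, and it is projective over every
conjugate of $\U_r/N$. By Lemma~\ref{lem:orth} it is projective, so
$\dim M=1$. The last assertion follows from Theorem~\ref{thm:bc} below.
\end{proof}

\section{Type $A_1$}\label{sec:a1}

Let $\Phi=\{\pm\alpha\}$ and $q=p^r$. Let $V$ be the Weyl module for $\SL_2$
of dimension $q+1$. It is a module for $(\PGL_2)_r$, since either $q$ is even
or $(\SL_2)_r\cong(\PGL_2)_r$. We view it as a $\G_r$-module through the
adjoint quotient. That $V$ is endotrivial for $(\SL_2)_r$ was shown in
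\cite{CN1}, and the case of $\mathfrak{sl}_2$ in the next theorem is well
known.

\begin{thm}\label{thm:a1}
The group $T(\G_r)$ is generated by $\Omega(k)$, $V$ and $X(\G_r)$. Moreover,
\[
T(\G_r)\cong X(\G_r)\oplus
\begin{cases}
\bZ^2&\text{if }r\geq2,\\
\bZ\oplus\bZ/2\bZ&\text{if }r=1\text{ and }p>2,\\
\bZ&\text{if }q=2.
\end{cases}
\]
In the last case $\Omega(k)$ generates the summand $\bZ$.
\end{thm}

\begin{proof}
Let $K$ be the kernel of $T(\G_r)\to T(\U_r)$. For an indecomposable $M$ in
$K$, both $\lambda_\alpha$ and $\lambda_{-\alpha}$ are defined, and
$\lambda_\alpha-\lambda_{-\alpha}=d(M)\alpha$ for an integer $d(M)$. This
defines a homomorphism $d\colon K\to\bZ$. Its kernel is $X(\G_r)$ by
Proposition~\ref{prop:roots}(b).

The character of a free graded $(\U_{\pm\alpha})_r$-module is divisible by
$1+e^\alpha+\dots+e^{(q-1)\alpha}$. Modulo this element, the character of $M$
is congruent to both $e^{\lambda_\alpha}$ and $e^{\lambda_{-\alpha}}$. Hence
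$q$ divides $d(M)$.

A lowest weight vector of $V$ generates a free $\U_r$-submodule, with the
highest weight line as a complement. The same holds with the two roots
exchanged. Proposition~\ref{prop:roots}(b), applied to $V\otimes V^*$, shows
that $V$ is endotrivial, and $d(V)=q$. Thus $K=X(\G_r)\oplus\bZ[V]$.

It remains to use Theorem~\ref{thm:known}(a) for $\U_r$. This settles the
case $r\geq2$. If $r=1$ and $p$ is odd, then $K$ has index $2$, and the
minimal resolution of $k$ over $\U_1$ gives $d(\Omega^2(k))=2p$. So
$T(\G_1)/X(\G_1)\cong\bZ\oplus\bZ/2\bZ$, and the extension splits because
$X(\G_1)$ is a $p$-group. If $q=2$, then $K=T(\G_1)$ and $d(\Omega(k))=2$.
\end{proof}

\section{Type $A_2$ in Characteristic 2}\label{sec:a2}

Let $\Phi$ have type $A_2$ and let $p^r=2$. As $(\SL_3)_1\cong(\PGL_3)_1$,
the natural module $V$ of $\SL_3$ is a $\G_1$-module. It is endotrivial,
since $V\otimes V^*$ is the direct sum of $k$ and the Steinberg module.

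\begin{thm}\label{thm:a2}
We have $T(\G_1)\cong\bZ^2\oplus X(\G_1)$, and the classes of $\Omega(k)$ and
$V$ form a basis of the first summand.
\end{thm}

\begin{proof}
Let $\alpha,\beta$ be the simple roots. In the notation of
Section~\ref{sec:red}, the map $M\mapsto(m(\alpha),m(\beta))$ is a
homomorphism to $\bZ^2$. Its kernel is $X(\G_1)$ by
Proposition~\ref{prop:roots}(a) and Corollary~\ref{cor:kernel}. Over
$E_\alpha$ and $E_\beta$, the module $\Omega^m(k)$ has dimension congruent to
$(-1)^m$ modulo $4$. Hence $m(\alpha)\equiv m(\beta)\pmod2$. The images of
$\Omega(k)$ and $V$ are $(1,1)$ and $\pm(1,-1)$, and they form a basis of the
lattice defined by this congruence.
\end{proof}

\section{Simple Restricted Lie Algebras}\label{sec:cartan}

Throughout this section $p\geq5$. An \emph{elementary plane} is a
two-dimensional abelian subalgebra with zero $p$-map.

\begin{thm}[{Benson and Carlson \cite{BC}}]\label{thm:bc}
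If $\fn$ is a $p$-nilpotent restricted Lie algebra and $p\geq5$, then
$T(\fn)$ is generated by $\Omega(k)$.
\end{thm}

\begin{lemma}\label{lem:ideal}
Let $\mathfrak q$ be a restricted Lie algebra with a $p$-nilpotent restricted
ideal $\fn$ that contains an elementary plane. Then $T(\mathfrak q)$ is
generated by $\Omega(k)$ and $X(\mathfrak q)$.
\end{lemma}

\begin{proof}
After applying a power of $\Omega$, an endotrivial module $M$ is stably
trivial over $\fn$. The preimage of an elementary subalgebra of
$\mathfrak q/\fn$ is $p$-nilpotent, so over it $M$ is stably isomorphic to
some $\Omega^j(k)$. Restriction to the plane gives $j=0$. Now apply
Lemma~\ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By the classification completed in \cite{PS}, $\g$ is classical, or of
restricted Cartan type $W$, $S$, $H$ or $K$, or the restricted Melikian
algebra.

A classical algebra has the form $\Lie(\G)/\fz$, where $\G$ is simple and
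simply connected and the center $\fz$ is a torus. Inflation embeds $T(\g)$ in
$T(\G_1)$ and preserves $\Omega(k)$. Since $X(\G_1)$ is trivial,
Theorem~\ref{thm:red} gives the result.

In the other cases we use the standard grading
$\g=\bigoplus_{i=-d}^s\g_i$, described in \cite{St}. All its components are
nonzero, $1\leq d\leq3$, $s\geq2$, and $\g_i^{[p]}\subseteq\g_{pi}$. It gives
a triangular decomposition with $P^+=\g_{\geq0}$ and $P^-=\g_{\leq0}$.
Nonzero elements of $\g_s$ and $\g_{s-1}$ span an elementary plane in
$\g_{>0}$. Let $M$ be indecomposable and endotrivial. By
Lemmas~\ref{lem:ideal} and~\ref{lem:graded}, after applying a power of
$\Omega$ we may assume that $M$ is graded and that
$M_{\downarrow P^+}\cong\chi^+\oplus\proj$, with $\chi^+$ one-dimensional in
degree $0$. As $\g$ is perfect, it suffices to show that $\dim M=1$.

\smallskip\noindent\emph{Case} (i): $\g\not\cong W(1)$. Then
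$\dim\g_{-1}\geq2$, and $\g_0$ has $\mathfrak{sl}_2$ as a restricted
subalgebra. A nonzero element of $\g_{-d}$ and any independent homogeneous
element of $\g_{<0}$ span an elementary plane. By Lemma~\ref{lem:ideal}, $M$
is stably isomorphic over $P^-$ to $\Omega^j(\chi^-)$, with $\dim\chi^-=1$.
Then $\Omega^j(k)$ is stably trivial over $\mathfrak{sl}_2$, so $j=0$ by
Theorem~\ref{thm:a1}. In graded decompositions, both $\chi^+$ and $\chi^-$
restrict to the unique nonprojective summand of $M$ over $\g_0$. So they are
isomorphic as graded $\g_0$-modules, and Theorem~\ref{thm:glue} applies.

\smallskip\noindent\emph{Case} (ii): $\g=W(1)$, the algebra of derivations of
$k[x]/(x^p)$. Put $y=x+x^3$ and
\[
\fs=\langle\partial_x,\,x\partial_x,\,x^2\partial_x\rangle,\qquad
\fs'=\langle\partial_y,\,y\partial_y,\,y^2\partial_y\rangle.
\]
Since $\partial_x=(1+3y^2-6y^4+\cdots)\partial_y$ and $p\geq5$, we have
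$\partial_x\notin\fs'$. The elements of
$P^-=\langle\partial_x,x\partial_x\rangle$ with zero $p$th power are the
multiples of $\partial_x$. Thus every nonzero $w\in\fs'$ with $w^{[p]}=0$
lies outside $P^-$. By the Poincar\'e--Birkhoff--Witt theorem, a module
coinduced from $P^-$ is free over $k[w]/(w^p)$. Hence it is projective over
$\fs'$.

Lemmas~\ref{lem:orth} and~\ref{lem:trunc} now show that $M$ is stably trivial
over $\fs'$. The subalgebras $\fs$ and $\fs'$ are conjugate under the smooth
connected group of automorphisms of $k[x]/(x^p)$ preserving the ideal $(x)$.
By Lemma~\ref{lem:graded}, $M$ is stably trivial over the graded subalgebra
$\fs$, which contains $P^-$. Restriction to
$\langle x\partial_x,x^2\partial_x\rangle\subseteq P^+$ identifies its
trivial summand with $\chi^+$ as a graded $\g_0$-module. Again
Theorem~\ref{thm:glue} applies.
\end{proof}

\end{document}
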